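# Passing the Buck with Cramer's Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a buck-passing game, each vertex of a directed graph picks one row of a transition matrix from a prescribed set and pays the long-run frequency with which the resulting Markov chain visits her. Cominetti, Quattropani, and Scarsini showed that these games have a generalized ordinal potential and that, for compact strategy sets, some pure profile is an equilibrium for all initial distributions at once. We derive both results from one application of Cramer's rule to the discounted chain. An equilibrium is found by maximizing a single coefficient of a characteristic polynomial. The same identity yields prior-free equilibria in buck-holding games with compact strategy sets, a case that their argument does not cover.

*MSC:* Primary 91A43; secondary 91A06, 60J10.

## 1. Introduction.

The standing of a node in a network is often measured by the time that a random walk spends there, as in PageRank [2]. When each node controls the way in which the walk leaves it, this measure becomes the outcome of a game. Cominetti, Quattropani, and Scarsini [5] call the walker a *buck* and study two such games. In the *buck-passing game* a visit is a chore, which players try to avoid. In the *buck-holding game* a visit is a reward.

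The main result of [5] has two parts. First, whatever constraints are placed on the strategies, the buck-passing game has a generalized ordinal potential, given by a formula involving spanning trees. Second, if the strategy sets are compact, then there is a pure equilibrium that is *prior-free*, that is, valid for every initial distribution of the buck. These are Theorems 6 and 8 of [5]. All our references to that paper are to its arXiv version.

The difficulty is that an arbitrarily small change of strategy can create or destroy a recurrent class. The costs are therefore discontinuous, and the potential is not lower semicontinuous [5, Example 7], so one cannot just minimize it. The existence proof in [5] builds an infinite sequence of deviations, follows a spanning tree of maximal weight in each class along this sequence, and extracts subsequences to show that the classes survive in the limit.

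### 1.1. Our contribution.

We give a shorter proof of both parts, in their original generality. For a transition matrix $\pi$ and $z>0$, let $D_z(\pi)=\det((1+z)I-\pi)$. By Cramer's rule,

$$
(\text{discounted cost of player } i)\times D_z(\pi)\quad\text{does not depend on the strategy of player } i.
$$

This holds for every $\pi$, however many recurrent classes it has. We divide by the largest power of $z$ that divides $D_z(\pi)$ for all feasible $\pi$, and let $z\to0$. The determinant is then replaced by one of its coefficients. This coefficient is a polynomial in $\pi$, so it attains its maximum on a compact set, and every maximizer is a prior-free equilibrium. That is the whole existence proof. It uses no trees, no classification of states, and no sequence of profiles.

The same identity produces a generalized ordinal potential in a few lines. Spanning trees are needed only to recover the particular formula of [5]. In doing so we dispense with the Markov chain tree theorem, with the analysis of random unicycles, and with the study of how classes merge after a deviation.

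Finally, we show that buck-holding games with compact strategy sets have prior-free equilibria. It is pointed out in [5, Section 8] that the existence proof given there does not carry over to these games.

### 1.2. Related literature.

The model, the potential, and the statements of Theorems 1 and 2 below are due to [5]. That paper also observes that, within a recurrent class, the stationary probability of a player is a ratio whose numerator she cannot influence. Our Lemma 1 is a discounted version of this observation. From [5] we also keep the distinction between deviations that leave a player recurrent and those that do not.

A game in which webpages choose links to raise their PageRank was introduced by Hopcroft and Sheldon [7]. The work closest to ours, after [5], is that of Catalano, Castaldo, Como, and Fagnani [3], who study finite games of this kind. For a fixed discount factor, they deduce from the Markov chain tree theorem that the logarithms of the payoffs have an exact potential. They also describe its maximizers for discount factors near one. Lemma 1 is a determinantal form of their identity. What we add is its use to obtain equilibria of the undiscounted games on arbitrary compact sets.

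The tools are classical. Potential games are treated by Monderer and Shapley [8]. Letting the discount vanish and comparing expansions lexicographically goes back to Blackwell [1] and Veinott [10]. Chebotarev and Agaev [4] express the coefficients of $D_z$, and the Cesàro limit of the chain, through spanning forests. The identity (7) below can also be read from their formulas. Ejov, Filar, Murray, and Nguyen [6] maximize a related determinant over transition matrices in order to find longest cycles.

### 1.3. Organization of the paper.

Section 2 describes the games. Section 3 proves two facts about determinants. Section 4 establishes the potential and the existence of equilibria for buck passing. Section 5 treats buck holding. A reader interested only in existence needs just Sections 2.1, 3.1, and 4.2.

## 2. Terminology and notation.

### 2.1. The game.

Let $\mathcal G$ be a directed graph on $\mathcal V=\{1,\dots,n\}$. Loops are allowed. Each player $i\in\mathcal V$ has a nonempty set $\Xi_i$ of probability vectors supported on her out-neighbors. A profile $\pi\in\Xi=\Xi_1\times\dots\times\Xi_n$ is viewed as the stochastic matrix whose $i$-th row is the strategy of player $i$.

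Given an initial distribution $\mu$, written as a row vector, let $(X_t)_{t\ge0}$ be the Markov chain with initial law $\mu$ and transition matrix $\pi$. The cost of player $i$ is

$$
c_i(\pi)=\mathbb E\Big[\lim_{T\to\infty}\frac1T\sum_{t=1}^T\mathbf 1_{\{X_t=i\}}\Big]=\lim_{T\to\infty}\frac1T\sum_{t=1}^T(\mu\pi^t)_i. \tag{1}
$$

The inner limit exists almost surely for every finite chain, and the second equality is bounded convergence. This defines the *constrained buck-passing game* $\Gamma(\mathcal G,\mu,\Xi)$. The deterministic and stochastic games of [5] are the cases where each $\Xi_i$ consists of all point masses, or of all probability vectors, on the out-neighbors of $i$.

**Definition 1.**

(a) A *deviation* of player $i$ from $\pi\in\Xi$ is a profile $\pi'\in\Xi$ that agrees with $\pi$ outside row $i$. It is *profitable* if $c_i(\pi')<c_i(\pi)$.

(b) A profile is a *prior-free Nash equilibrium* if there is no $\mu$ for which some player has a profitable deviation from it.

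(c) A function $\Psi:\Xi\to\mathbb R$ is a *generalized ordinal potential* if $\Psi(\pi')<\Psi(\pi)$ whenever $\pi'$ is a profitable deviation from $\pi$.

### 2.2. Recurrent classes and trees.

A set of vertices is *closed* under $\pi$ if the chain cannot leave it. The *recurrent classes* are the closed communicating classes, and $M(\pi)$ denotes their number. A vertex outside all of them is *transient* and has cost zero. The *transient closure* of a recurrent class is the set of vertices from which the chain enters that class with probability one. The transient closures $\mathcal A^1_\pi,\dots,\mathcal A^{M(\pi)}_\pi$ are closed and pairwise disjoint.

Let $r\in\mathcal A\subseteq\mathcal V$. The *weight* of a map $\tau:\mathcal A\setminus\{r\}\to\mathcal A$ is

$$
\omega_\pi(\tau)=\prod_{j\in\mathcal A\setminus\{r\}}\pi_{j\tau(j)}.
$$

The map is an *$r$-rooted spanning tree* of $\mathcal A$ if it has no cycle, a fixed point being counted as a cycle. We write $\Omega_{\mathcal A}(\pi)$ for the total weight of the spanning trees of $\mathcal A$, over all roots. The potential proposed in [5] is

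$$
\Psi(\pi)=\sum_{\ell=1}^{M(\pi)}\Big(n-\Omega_{\mathcal A_\pi^\ell}(\pi)\Big). \tag{2}
$$

It does not involve $\mu$.

## 3. Markov chains and determinants.

### 3.1. Discounted costs.

For $z>0$ the matrix $(1+z)I-\pi$ is invertible, because $\pi$ is stochastic. Its determinant

$$
D_z(\pi)=\det\big((1+z)I-\pi\big)=\sum_{k=0}^n a_k(\pi)\,z^k \tag{3}
$$

is a monic polynomial in $z$ with no positive root. Hence $D_z(\pi)>0$ for $z>0$. Each coefficient $a_k$ is a polynomial in the entries of $\pi$ and does not involve $\mu$.

With $\beta=1/(1+z)$, the vector of *discounted costs* is

$$
c^z(\pi)=z\,\mu\big((1+z)I-\pi\big)^{-1}=(1-\beta)\sum_{t\ge0}\beta^t\mu\pi^t.
$$

It is nonnegative, and

$$
\lim_{z\downarrow0}c^z_i(\pi)=c_i(\pi). \tag{4}
$$

This is the usual passage from Cesàro means to Abel means. Indeed, $c^z(\pi)$ is the average of the vectors $\frac1{T+1}\sum_{t=0}^T\mu\pi^t$ with weights $(1-\beta)^2(T+1)\beta^T$, $T\ge0$. These weights add up to one, and each of them tends to zero as $\beta\uparrow1$.

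**Lemma 1.** *If $\pi$ and $\pi'$ agree outside row $i$, then, for all $\mu$ and all $z>0$,*

$$
c_i^z(\pi)\,D_z(\pi)=c_i^z(\pi')\,D_z(\pi'). \tag{5}
$$

*Proof.* The row vector $x=c^z(\pi)$ solves $x\big((1+z)I-\pi\big)=z\mu$. By Cramer's rule, $x_iD_z(\pi)$ is the determinant of the matrix obtained from $(1+z)I-\pi$ by replacing row $i$ with $z\mu$. This matrix is the same for $\pi$ and $\pi'$. ∎

### 3.2. Spanning trees.

The next lemma serves only to connect (3) with formula (2). Its part (b) is the directed matrix-tree theorem of Tutte [9], whose standard proof we include. We write $\pi_{\mathcal A}$ for the submatrix of $\pi$ with rows and columns in $\mathcal A$.

**Lemma 2.** *If $\mathcal A$ is a transient closure of $\pi$, then*

(a) $0<\Omega_{\mathcal A}(\pi)\le|\mathcal A|$;

(b) $z^{-1}\det\big((1+z)I-\pi_{\mathcal A}\big)\to\Omega_{\mathcal A}(\pi)$ *as* $z\downarrow0$.

*Proof.* Since $\mathcal A$ is closed, $\pi_{\mathcal A}$ is stochastic.

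(a) For each root $r$, the weights of all maps $\mathcal A\setminus\{r\}\to\mathcal A$ add up to $\prod_{j\in\mathcal A\setminus\{r\}}\sum_{k\in\mathcal A}\pi_{jk}=1$. This gives the upper bound. If $r$ is recurrent, it can be reached from all of $\mathcal A$. Sending each other vertex one step along a shortest path to $r$ then gives a tree of positive weight.

(b) Since $\det(I-\pi_{\mathcal A})=0$, the limit is the coefficient of $z$. This is the sum, over $r\in\mathcal A$, of the minor of $I-\pi_{\mathcal A}$ with row and column $r$ removed. Row $j$ of $I-\pi_{\mathcal A}$ is $\sum_{k\in\mathcal A}\pi_{jk}(e_j-e_k)$, where the $e_j$ are the unit vectors. By multilinearity, the minor equals

$$
\sum_{\tau:\mathcal A\setminus\{r\}\to\mathcal A}\omega_\pi(\tau)\det B_\tau,
$$

where $B_\tau$ has rows $e_j-e_{\tau(j)}$ with coordinate $r$ removed. If $\tau$ has a cycle, the rows along it add up to zero, so $\det B_\tau=0$. If $\tau$ is a tree, ordering the vertices by their distance to $r$ makes $B_\tau$ triangular with unit diagonal, so $\det B_\tau=1$. ∎

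## 4. The constrained buck-passing game.

We now prove the two parts of the main result. Neither proof uses the other.

### 4.1. A generalized ordinal potential.

**Theorem 1.** *For all $\mu$ and $\Xi$, the function $\Psi$ in (2) is a generalized ordinal potential of $\Gamma(\mathcal G,\mu,\Xi)$.*

*Proof.* The transient closures are disjoint, so Lemma 2(a) gives, for every profile,

$$
n\big(M(\pi)-1\big)\le\Psi(\pi)<nM(\pi). \tag{6}
$$

Let $\pi'$ be a profitable deviation of player $i$ from $\pi$. Then $c_i(\pi)>0$, so $i$ is recurrent under $\pi$. Whether a set is a recurrent class depends only on the rows that it indexes. Hence $\pi$ and $\pi'$ have the same recurrent classes not containing $i$.

*Case 1: $i$ is transient under $\pi'$.* Then $M(\pi')=M(\pi)-1$, and (6) gives $\Psi(\pi')<nM(\pi')\le\Psi(\pi)$.

*Case 2: $i$ is recurrent under $\pi'$.* Under either profile, the closure of the class of $i$ consists of the vertices from which the chain almost surely visits $i$. The closure of any other class consists of those from which it almost surely enters that class without visiting $i$. Neither description involves row $i$, so the two profiles have the same closures. Let $\mathcal A$ be the one containing $i$. Only its term in (2) can change.

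Since $\mathcal A$ is closed, the matrix in (3) is block triangular, and

$$
D_z(\pi)=\det\big((1+z)I-\pi_{\mathcal A}\big)\,\det\big((1+z)I-\pi_{\mathcal V\setminus\mathcal A}\big).
$$

The same holds for $\pi'$, with the same nonzero second factor. Cancel this factor in (5), divide by $z$, and let $z\downarrow0$. By (4) and Lemma 2(b),

$$
c_i(\pi)\,\Omega_{\mathcal A}(\pi)=c_i(\pi')\,\Omega_{\mathcal A}(\pi')<c_i(\pi)\,\Omega_{\mathcal A}(\pi').
$$

Thus $\Omega_{\mathcal A}(\pi')>\Omega_{\mathcal A}(\pi)$, that is, $\Psi(\pi')<\Psi(\pi)$. ∎

**Remark 1.** If any potential independent of $\mu$ will do, Lemma 1 alone provides one. Let $bz^k$, with $b>0$, be the lowest-order term of $D_z(\pi)$, and set $\Phi(\pi)=k+1/(1+b)$. For a profitable deviation $\pi'$ of player $i$, (4) and (5) give

$$
\lim_{z\downarrow0}\frac{D_z(\pi)}{D_z(\pi')}=\frac{c_i(\pi')}{c_i(\pi)}<1.
$$

So either $k$ decreases, or $k$ is unchanged and $b$ increases. In both cases $\Phi(\pi')<\Phi(\pi)$.

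### 4.2. Existence of equilibria.

Let $m$ be the smallest index such that the coefficient $a_m$ in (3) is not identically zero on $\Xi$. It exists because $a_n=1$.

**Theorem 2.** *If $\Xi$ is compact, the buck-passing game has a prior-free Nash equilibrium. In fact, every maximizer of $a_m$ over $\Xi$ is one.*

*Proof.* For all $\pi\in\Xi$ we have $z^{-m}D_z(\pi)\to a_m(\pi)$ as $z\downarrow0$. In particular $a_m\ge0$ on $\Xi$. Dividing (5) by $z^m$ and using (4), we get

$$
c_i(\pi)\,a_m(\pi)=c_i(\pi')\,a_m(\pi') \tag{7}
$$

for every $\mu$ and every deviation $\pi'$ of player $i$ from $\pi$.

The polynomial $a_m$ attains its maximum over $\Xi$ at some $\pi$, and $a_m(\pi)>0$ by the choice of $m$. For this $\pi$, the right-hand side of (7) is at most $c_i(\pi')\,a_m(\pi)$. Hence $c_i(\pi)\le c_i(\pi')$. ∎

**Remark 2.** Without compactness, fix $\varepsilon\in(0,1)$ and choose $\pi$ with $a_m(\pi)\ge(1-\varepsilon)\sup_\Xi a_m$. Then (7) gives $c_i(\pi')\ge(1-\varepsilon)c_i(\pi)$ for every deviation and every $\mu$. Since costs are at most one, no player can gain more than $\varepsilon$. This recovers the prior-free $\varepsilon$-equilibria of [5, Proposition 6].

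**Remark 3.** The following interpretation is not needed in the proof. The eigenvalue $1$ of $\pi$ has algebraic multiplicity $M(\pi)$. Thus $m$ is the least number of recurrent classes of a feasible profile, and $a_m$ vanishes at the feasible profiles that have more. When a class is about to split, $a_m$ tends continuously to zero, whereas $\Psi$ can jump. This is why no limiting argument on profiles is required.

## 5. The buck-holding game.

In the *constrained buck-holding game*, $c_i$ is a payoff, and a deviation is profitable if $c_i(\pi')>c_i(\pi)$. Equilibria are defined accordingly. Exchanging $\pi$ and $\pi'$ in Theorem 1 shows that every profitable deviation increases $\Psi$, as in [5, Proposition 8].

Players now want $D_z$ to be small. Minimizing $a_m$ is not enough, since (7) carries no information when both of its sides vanish. We therefore break ties with the remaining coefficients.

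**Theorem 3.** *If $\Xi$ is compact, the buck-holding game has a prior-free Nash equilibrium.*

*Proof.* Minimize $a_0$ over $\Xi$, then $a_1$ over the set of minimizers, and so on up to $a_n$. Each of these sets is nonempty and compact. Let $\pi$ belong to the last one. This choice does not involve $\mu$.

Let $\pi'$ be a deviation of player $i$ from $\pi$. By construction, the polynomial $D_z(\pi')-D_z(\pi)$ either is zero or has a positive lowest-order coefficient. So $D_z(\pi')\ge D_z(\pi)>0$ for all sufficiently small $z>0$. For these $z$ and every $\mu$, Lemma 1 gives $c^z_i(\pi')\le c_i^z(\pi)$. By (4), $c_i(\pi')\le c_i(\pi)$. ∎

Remark 2 has no analogue for buck holding, as the following example shows.

**Example 1.** Take four players and the profiles

$$
\pi_{12}=p,\quad \pi_{13}=1-p,\qquad \pi_{21}=q,\quad \pi_{24}=1-q,\qquad \pi_{31}=\pi_{42}=1,
$$

where player 1 chooses $p\in(0,\frac12]$ and player 2 chooses $q\in(0,\frac12]$. The chain is always irreducible, and

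$$
c_1=\frac{q}{2(p+q-pq)},\qquad c_2=\frac{p}{2(p+q-pq)}.
$$

By symmetry, assume $p\ge q$. Then $c_1\le\frac13$, while player 1 can approach $\frac12$ by lowering $p$. So at every profile some player can gain more than any given $\varepsilon<\frac16$. Compactness therefore cannot simply be dropped from Theorem 3. Some such assumption is also needed in [5, Corollary 3 and Proposition 9(ii)].

## References

[1] D. Blackwell. Discrete dynamic programming. *Ann. Math. Statist.* 33 (1962), 719–726.

[2] S. Brin and L. Page. The anatomy of a large-scale hypertextual Web search engine. *Comput. Networks ISDN Systems* 30 (1998), 107–117.

[3] C. Catalano, M. Castaldo, G. Como, and F. Fagnani. On a network centrality maximization game. arXiv:2211.03685.

[4] P. Chebotarev and R. Agaev. Forest matrices around the Laplacian matrix. *Linear Algebra Appl.* 356 (2002), 253–274.

[5] R. Cominetti, M. Quattropani, and M. Scarsini. The buck-passing game. *Math. Oper. Res.* 47 (2022), doi:10.1287/moor.2021.1186. arXiv:1808.03206.

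[6] V. Ejov, J. A. Filar, W. Murray, and G. T. Nguyen. Determinants and longest cycles of graphs. *SIAM J. Discrete Math.* 22 (2008), 1215–1225.

[7] J. Hopcroft and D. Sheldon. Network reputation games. Technical report, Cornell University, 2008.

[8] D. Monderer and L. S. Shapley. Potential games. *Games Econom. Behav.* 14 (1996), 124–143.

[9] W. T. Tutte. The dissection of equilateral triangles into equilateral triangles. *Proc. Cambridge Philos. Soc.* 44 (1948), 463–482.

[10] A. F. Veinott, Jr. Discrete dynamic programming with sensitive discount optimality criteria. *Ann. Math. Statist.* 40 (1969), 1635–1660.

## Appendix. List of symbols.

| Symbol | Meaning |
|---|---|
| $a_k(\pi)$ | coefficient of $z^k$ in $D_z(\pi)$ |
| $\mathcal A^\ell_\pi$ | transient closure of the $\ell$-th recurrent class |
| $c_i$, $c_i^z$ | long-run and discounted cost of player $i$ |
| $D_z(\pi)$ | the determinant (3) |
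| $m$ | first index with $a_m\not\equiv0$ on $\Xi$ |
| $M(\pi)$ | number of recurrent classes |
| $\mu$ | initial distribution |
| $\Xi$ | set of feasible profiles |
| $\pi$, $\pi_{\mathcal A}$ | a profile, and its submatrix on $\mathcal A$ |
| $\Psi$ | the potential (2) |
| $\omega_\pi(\tau)$ | weight of the map $\tau$ |
| $\Omega_{\mathcal A}(\pi)$ | total weight of the rooted spanning trees of $\mathcal A$ |
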